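\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A martingale for the Futurity slot machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mills Futurity slot machine refunds every tenth consecutive loss
together with the nine before it, and a rotating cam makes its payout
distribution periodic. Ethier and Lee [\textit{Ann. Appl. Probab.}
(2010) \textbf{20} 1098--1125] found the stationary distribution of a
generalized Futurity and proved a strong law of large numbers and a
central limit theorem for its payouts. We give a short proof of these
results. If the player is credited with the refunds he can expect
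before his next win, then his centered total becomes a martingale. This
removes the need for mixing estimates, coupling and the term-by-term
evaluation of covariances. It also shows that the variance parameter is
always positive and that bounded payouts are unnecessary. For the actual
machine the variance has a closed form, which does not depend on the
order of the cam positions. We end with short proofs of the Parrondo
effect for the two-armed machine, including the case settled by Liang
and Chen.
\end{abstract}

\section{Introduction}

Two mechanisms distinguish the Futurity, built by the Mills Novelty
Company from 1936 to 1941, from an ordinary slot machine. A pointer
counts consecutive losses, and when the count reaches 10 the player
receives 10 coins (the Futurity award) and the count starts over.
Meanwhile a hidden cam, which turns one notch per coup, selects the
payout distribution. The pointer makes the payouts dependent, and the
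cam makes their distributions vary.

Ethier and Lee (2010) showed that the classical limit theorems survive.
Their main result on the machine has three parts: the stationary
distribution of the cam and pointer (their Theorem~1), a strong law of
large numbers (Theorem~2) and a central limit theorem with an explicit
variance (Theorem~3). Most of the labor is in the last part. They
construct a two-sided stationary sequence of block sums, prove that it is
strongly mixing, and apply the central limit theorem for such sequences,
subject to the proviso that the variance is positive. They then evaluate
three doubly indexed families of covariances, and they reach a general
initial state by coupling.

Can the variance be found without the covariances? It can, because the
pointer has a cash value, namely the expected total of the awards that
will be collected before the next win. A loss only turns this
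expectation into its realization, and a win erases the pointer.
Consequently, once changes in the cash value are counted as income, the
conditional mean income from a coup depends on the cam alone, and the cam
is nonrandom. What remains is a martingale. Both limit theorems follow in
a few lines, from any initial state, and the variance parameter is an
average of one-coup variances.

Adding a function of the state to obtain a martingale is the method of
Gordin (1969) and Gordin and Lif\v{s}ic (1978), and our argument with
characteristic functions is the usual one for martingales; see Brown
(1971). Martingale strong laws were recently applied to casino games by
Ethier and Stefanello (2025). For a general finite chain the required
function, and hence the variance, involves the fundamental matrix, as in
the variance formula of Ethier and Lee (2009); see Ethier and Lee (2020)
for chains of period~2. Ethier and Lee (2010) chose their route in order
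to avoid that matrix. Our contribution is the observation that for the
Futurity the function can be written down and checked by inspection. We
use no result of their paper and no central limit theorem. The outside
facts needed are the ergodic theorem for finite Markov chains, the
convergence of $L^2$-bounded martingales, Kronecker's lemma and L\'evy's
continuity theorem.

Sections 2--4 contain the proof, with Theorems 1--3 numbered as in the
original. Sections 5 and 6 are applications. The first treats the actual
machine. The second treats the two-armed machine with which Ethier and
Lee answered a question of Pyke (2003) about Parrondo's paradox.

\section{The stationary distribution}

Fix integers $J\ge2$ and $d\ge1$. The cam has $I:=dJ$ positions, and all
cam indices are read modulo $I$. In position $i$ the ordinary payout is
nonnegative, with mean $\mu_i$ and finite variance $\sigma_i^2$. It is
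positive (a win) with probability $p_i\in(0,1)$ and zero (a loss) with
probability $q_i:=1-p_i$. Put $Q:=q_0q_1\cdots q_{I-1}$. Empty products
are~1.

Let $R_n$ be the ordinary payout at coup $n$, and let $X_n$ and
$Y_n\in\{0,\ldots,J-1\}$ be the positions of the cam and the pointer
after that coup. The initial state $(X_0,Y_0)$ is arbitrary and may be
random. Given $\F_{n-1}:=\sigma(X_0,Y_0,R_1,\ldots,R_{n-1})$, the payout
$R_n$ has the distribution belonging to position $X_{n-1}$. Then
$X_n=X_{n-1}+1$, while $Y_n=0$ after a win and $Y_n=Y_{n-1}+1$ (mod $J$)
after a loss. The payout including the award is
\[
R_n^*:=R_n+J\,1_{\{Y_{n-1}=J-1,\ R_n=0\}}.
\]

The Markov chain $(X_n,Y_n)$ is irreducible, since a win in position
$i-j-1$ followed by $j$ losses leads to $(i,j)$. Let $P$ be its
transition matrix and $\pi$ its unique stationary distribution. The
ergodic theorem [Norris (1997), Theorem 1.10.2] says that, for every
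function $\phi$ on the state space and every initial distribution,
\begin{equation}\label{erg}
\frac1n\sum_{l=0}^{n-1}\phi(X_l,Y_l)\to\sum_{i,j}\pi(i,j)\phi(i,j)
\qquad\text{a.s.}
\end{equation}

\begin{theorem}\label{t1}
For every state $(i,j)$,
\begin{equation}\label{pi}
\pi(i,j)=\frac{a(i,j)}{I(1-Q)},\qquad\text{where}\quad
a(i,j):=\sum_{k=0}^{d-1}q_{i-1}\cdots q_{i-j-kJ}\,p_{i-j-kJ-1}.
\end{equation}
Moreover, $\sum_j\pi(i,j)=1/I$ for each $i$.
\end{theorem}

\begin{remark}
Ethier and Lee state \eqref{pi} for $j=0$, together with the recursion
$\pi(i,j)=q_{i-1}\pi(i-1,j-1)$ for $1\le j\le J-1$, which is visible in
\eqref{pi}. Looking back to the last win is their heuristic for the
formula. Looking back through only one turn of the cam makes it a proof.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t1}]
The cam rotates, so under $\pi$ its positions are equally likely. Now play
$I$ coups. If all are lost, the pointer comes back to where it was,
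because $J$ divides $I$. Otherwise it ends at $j$ exactly when the last
win is followed by $j+kJ$ losses for some $k\in\{0,\ldots,d-1\}$. Thus
\begin{equation}\label{turn}
P^I((i,l),(i,j))=Q\,1_{\{l=j\}}+a(i,j),
\end{equation}
and $\pi=\pi P^I$ reads $\pi(i,j)=Q\pi(i,j)+a(i,j)/I$.
\end{proof}

After a shift of the index $i$ in each term, \eqref{pi} gives the
equilibrium probability of an award,
\begin{equation}\label{po}
p^\circ:=\sum_{i=0}^{I-1}\pi(i,J-1)q_i
=\frac1{I(1-Q)}\sum_{i=0}^{I-1}\sum_{k=1}^d p_i\,q_{i+1}\cdots q_{i+kJ}.
\end{equation}
The mean of $R_n^*$ at equilibrium is
\begin{equation}\label{mu}
\mu^*:=\frac1I\sum_{i=0}^{I-1}\mu_i+Jp^\circ.
\end{equation}

\section{The martingale and the strong law}

What is the state $(i,j)$ worth to the player? He collects a $k$th award
before his next win if he loses the next $kJ-j$ coups. We multiply the
probability of this by $J$ and sum over $k\ge1$, noting that an increase
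of $d$ in $k$ multiplies the term by $Q$. This leads us to define
\[
h(i,j):=\frac{J}{1-Q}\sum_{k=1}^d q_iq_{i+1}\cdots q_{i+kJ-j-1},
\qquad 0\le j\le J,
\]
where the extra value $j=J$ is allowed for convenience. Then
\begin{equation}\label{h}
h(i,j)=q_i\,h(i+1,j+1)\quad(0\le j<J),\qquad\quad h(i,J)=J+h(i,0).
\end{equation}
The first identity factors out $q_i$. For the second, the sums defining
$h(i,J)$ and $h(i,0)$ have the same terms, except that one has $1$ where
the other has $Q$.

Write $H_n:=h(X_n,Y_n)$ and
\[
b_i:=h(i+1,0),\qquad g(i,j):=h(i+1,j+1)-b_i,\qquad m_i:=\mu_i+p_ib_i.
\]
Suppose that coup $n$ is played from state $(i,j)$. After a win,
$R_n^*+H_n=R_n+b_i$. After a loss, $R_n^*+H_n=h(i+1,j+1)$; when $j=J-1$
this is the second identity in \eqref{h}. In either case,
\begin{equation}\label{key}
R_n^*+H_n=R_n+b_i+g(i,j)1_{\{R_n=0\}}.
\end{equation}
By the first identity in \eqref{h}, the conditional mean of \eqref{key}
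given $\F_{n-1}$ is
\[
\mu_i+p_ib_i+q_ih(i+1,j+1)=m_i+H_{n-1}.
\]
Since $R_n1_{\{R_n=0\}}=0$, its conditional variance is
\begin{equation}\label{v}
v(i,j):=\sigma_i^2-2\mu_iq_i\,g(i,j)+p_iq_i\,g(i,j)^2.
\end{equation}
Therefore
\[
M_n:=\xi_1+\cdots+\xi_n,\qquad\text{where}\quad
\xi_n:=R_n^*+H_n-H_{n-1}-m_{X_{n-1}},
\]
is a martingale. The conditional distribution of $\xi_n$ given
$\F_{n-1}$ depends only on $(X_{n-1},Y_{n-1})$ and has variance
$v(X_{n-1},Y_{n-1})$.

By \eqref{po} and \eqref{mu}, $m_0+\cdots+m_{I-1}=I\mu^*$. The cam
visits its positions in turn, and the terms $H_n-H_{n-1}$ telescope, so
\begin{equation}\label{dec}
|R_1^*+\cdots+R_n^*-n\mu^*-M_n|\le C
\end{equation}
for all $n$, with a nonrandom constant $C$.

The martingale $\sum_{l\le n}\xi_l/l$ is bounded in $L^2$, so it
converges a.s., and $M_n/n\to0$ a.s.\ by Kronecker's lemma. With
\eqref{dec}, this proves the strong law.

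\begin{theorem}\label{t2}
Whatever the initial state, $n^{-1}(R_1^*+\cdots+R_n^*)\to\mu^*$ a.s.
\end{theorem}

If every win is made to pay $J$ coins, Theorem \ref{t2} shows that the
frequency of nonzero payouts tends a.s.\ to $I^{-1}\sum_ip_i+p^\circ$.

\section{The central limit theorem}

The natural candidate for the variance parameter is the equilibrium
average of \eqref{v},
\begin{equation}\label{sigma}
(\sigma^*)^2:=\sum_{i=0}^{I-1}\sum_{j=0}^{J-1}\pi(i,j)\,v(i,j).
\end{equation}
It is positive. Indeed, $h$ is strictly increasing in its second
argument, so $g(i,0)\ne g(i,1)$. The right side of \eqref{key} therefore
cannot be a.s.\ constant for both $j=0$ and $j=1$, and all $\pi(i,j)$ are
positive.

Let $V_n:=\sum_{l=0}^{n-1}v(X_l,Y_l)$. By \eqref{erg},
$V_n/n\to(\sigma^*)^2$ a.s., and the convergence is bounded. A
distribution with mean $0$ and variance $v$ has characteristic function
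$1-u^2v/2+o(u^2)$ as $u\to0$. As there are only finitely many states,
there is a nonrandom function $\varepsilon$, with $\varepsilon(u)\to0$ as
$u\to0$, such that for all $l\ge1$,
\[
\bigl|\E\bigl[\exp\{\mathrm{i}u\xi_l+\tfrac12u^2v(X_{l-1},Y_{l-1})\}
\bigm|\F_{l-1}\bigr]-1\bigr|\le u^2\varepsilon(u).
\]
Here $\mathrm{i}=\sqrt{-1}$. Fix a real $t$, put $u:=t/\sqrt n$, and
define
\[
U_l:=\exp\{\mathrm{i}uM_l+\tfrac12u^2V_l\},\qquad 0\le l\le n.
\]
Then $U_0=1$ and $|U_l|\le K:=\exp\{\tfrac12t^2\max v\}$. Conditioning on
$\F_{l-1}$ gives $|\E[U_l]-\E[U_{l-1}]|\le Ku^2\varepsilon(u)$, and hence
\[
|\E[U_n]-1|\le Kt^2\varepsilon(t/\sqrt n)\to0.
\]
By bounded convergence we may replace $V_n/n$ by $(\sigma^*)^2$ in $U_n$,
and we obtain
\[
\E[\exp\{\mathrm{i}tM_n/\sqrt n\}]\to\exp\{-\tfrac12t^2(\sigma^*)^2\}.
\]
L\'evy's continuity theorem and \eqref{dec} now yield the main result.

\begin{theorem}\label{t3}
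The constant $(\sigma^*)^2$ in \eqref{sigma} is positive and, whatever
the initial state,
\[
\frac{R_1^*+\cdots+R_n^*-n\mu^*}{\sigma^*\sqrt n}
\stackrel{d}{\to}N(0,1).
\]
\end{theorem}

Is this the constant of Ethier and Lee? They take $X_0=0$ and draw $Y_0$
from an infinite past, so that the block sums
$S_k^*:=R_{kI+1}^*+\cdots+R_{(k+1)I}^*$ are stationary. Their variance
parameter is defined as $\bar\sigma^2/I$, where
\[
\bar\sigma^2:=\Var(S_0^*)+2\sum_{k=1}^\infty\Cov(S_0^*,S_k^*).
\]
By \eqref{turn}, $\E[H_{(k+1)I}\mid\F_{kI}]$ equals $QH_{kI}$ plus a
constant. By the martingale property, $\E[S_k^*\mid\F_{kI}]$ then equals
$(1-Q)H_{kI}$ plus a constant. So
$\Cov(S_0^*,S_k^*)=(1-Q)Q^{k-1}\Cov(S_0^*,H_I)$ for $k\ge1$, and the
series converges. Stationarity, \eqref{dec} and $\E[M_n^2]=\E[V_n]$ give
\[
\bar\sigma^2=\lim_{k\to\infty}\frac{\Var(S_0^*+\cdots+S_{k-1}^*)}{k}
=\lim_{k\to\infty}\frac{\E[V_{kI}]}{k}=I(\sigma^*)^2.
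\]
The two constants are the same.

\section{Numerical results for the actual machine}

The Futurity itself has $d=1$, and in that case \eqref{sigma} can be
summed. Every $b_i$ equals $b:=JQ/(1-Q)$, and \eqref{po} becomes
\begin{equation}\label{po1}
p^\circ=\frac{Q}{1-Q}\cdot\frac1J\sum_{i=0}^{J-1}p_i.
\end{equation}
Start the chain from $\pi$. Since $m_{X_0}+H_0$ is the conditional mean
of $R_1^*+H_1$, and $\E[H_1^2]=\E[H_0^2]$,
\begin{align*}
(\sigma^*)^2&=\E[(R_1^*+H_1)^2]-\E[(m_{X_0}+H_0)^2]\\
&=\E[(R_1^*)^2]-\E[m_{X_0}^2]+2\E[R_1^*H_1]-2\E[m_{X_0}H_0].
\end{align*}
Any payout resets the pointer, so $\E[R_1^*H_1]=b\mu^*$. Also
$\pi(i,j)h(i,j)=Qp_{i-j-1}/(1-Q)^2$, whose sum over $j$ is
$Jp^\circ/(1-Q)$ for every $i$. Hence
$\E[m_{X_0}H_0]=J^2p^\circ\mu^*/(1-Q)$, and
\begin{equation}\label{closed}
(\sigma^*)^2=\frac1J\sum_{i=0}^{J-1}
\bigl[\sigma_i^2+\mu_i^2-(\mu_i+bp_i)^2\bigr]
+J^2p^\circ+2\mu^*\Bigl(b-\frac{J^2p^\circ}{1-Q}\Bigr).
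\end{equation}
Thus, when $d=1$, rearranging the cam positions changes neither the mean
nor the variance parameter.

According to Table 2 of Ethier and Lee (2010), where $J=10$, the triple
$(p_i,\mu_i,\sigma_i^2)$ is $(0.032,\,0.28,\,2.7076)$ in eight positions
and $(0.643,\,2.234,\,24.941244)$ in the other two. These values give
$Q\approx0.0982515$, $p^\circ\approx0.0168011$, $\mu^*\approx0.838811$
and, from the three terms of \eqref{closed},
\[
(\sigma^*)^2\approx6.4135220+1.6801121-1.2978165=6.7958176.
\]
The value they report is $6.795809$. Formula \eqref{closed} reproduces it
if $24.941244$ is shortened to $24.9412$, which may account for the small
difference.

\section{The two-armed machine}

Now let two arms, $A$ and $B$, share one pointer. Each has a fixed payout
distribution, with loss probabilities $q_A,q_B\in(0,1)$. By \eqref{po1},
an arm with loss probability $x$, played alone, produces awards at the
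rate
\[
f(x):=\frac{(1-x)x^J}{1-x^J}=\frac1{w(x)},\qquad
w(x):=x^{-1}+x^{-2}+\cdots+x^{-J}.
\]
A \textit{random mixture} chooses $A$ with probability $\gamma\in(0,1)$,
independently at each coup. It amounts to one arm with loss probability
$\bar q:=\gamma q_A+(1-\gamma)q_B$. A \textit{pattern} is a word with
$r\ge1$ letters $A$ and $s\ge1$ letters $B$, played over and over; in
this case we put $\gamma:=r/(r+s)$. It amounts to a one-armed machine
whose cam spells out the word, with $I$ any common multiple of $r+s$
and~$J$.

The \textit{Parrondo effect} means that the long-run mean payout is
strictly below the average, with weights $\gamma$ and $1-\gamma$, of the
long-run mean payouts of the separate arms. Two fair arms then make money
for the casino. By Theorem \ref{t2} and \eqref{mu}, the ordinary payouts
cancel from the comparison, and the condition is
\begin{equation}\label{par}
p^\circ<\gamma f(q_A)+(1-\gamma)f(q_B).
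\end{equation}

\begin{theorem}\label{t4}
Let $q_A\ne q_B$. Then \eqref{par} holds for every random mixture, and
for every pattern whose length divides $J$.
\end{theorem}

\begin{remark}
These are Theorems 4 and 5 of Ethier and Lee (2010). The reduction to the
convexity of $f$ is theirs. Only the verification of convexity is
different here.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t4}]
For a mixture, $p^\circ=f(\bar q)$. For a pattern we may take $I=J$. Then
$Q\le\bar q^{\,J}$ by the inequality of the arithmetic and geometric
means, so $p^\circ\le f(\bar q)$ by \eqref{po1}. It remains to show that
$f$ is strictly convex on $(0,1)$. Let
$z:=-xw'=\sum_{k=1}^Jkx^{-k}$. The weights $x^{-k}$ increase strictly
with $k$, so $(J+1)w<2z$. Moreover,
$x^2w''=\sum_{k=1}^Jk(k+1)x^{-k}\le(J+1)z$. Hence $ww''<2(w')^2$, which
says that $(1/w)''>0$.
\end{proof}

Ethier and Lee conjectured that, for the patterns $A^rB^s$, divisibility
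can be replaced by any of four other conditions, the first being $J=2$.
Liang and Chen (2023) proved this case, for all patterns. They compute
the casino's profit by induction on the number of changes of arm, and
then rearrange an alternating sum to show that it is positive. A sum of
squares gives the positivity directly.

\begin{theorem}\label{t5}
Let $J=2$ and $y_i:=I\pi(i,1)$. For every cam,
\begin{equation}\label{sos}
\frac1I\sum_{i=0}^{I-1}f(q_i)-p^\circ
=\frac1{2I}\sum_{i=0}^{I-1}\frac{p_i}{1+q_i}(y_{i+1}-y_i)^2,
\end{equation}
and this is positive unless all the $q_i$ are equal. In particular, if
$q_A\ne q_B$, then \eqref{par} holds for every pattern.
\end{theorem}

\begin{proof}
Theorem \ref{t1} gives $y_{i+1}=q_i(1-y_i)$. Put $c_i:=q_i/(1+q_i)$, so
that $f(q_i)=q_i-c_i$ and $Ip^\circ=\sum_iq_iy_i=\sum_i(q_i-y_{i+1})$.
Then
\[
\sum_if(q_i)-Ip^\circ=\sum_i(y_{i+1}-c_i)=\sum_ic_i(y_{i+1}-y_i),
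\]
where the last equality holds term by term. On the other hand,
\[
c_i=\frac{y_{i+1}+q_iy_i}{1+q_i}
=\frac{y_{i+1}+y_i}2+\frac{p_i}{2(1+q_i)}(y_{i+1}-y_i).
\]
Substituting this and using $\sum_i(y_{i+1}^2-y_i^2)=0$, we get
\eqref{sos}. If the right side vanishes, then $y_i$ is constant in $i$,
and so is $q_i=y_{i+1}/(1-y_i)$.
\end{proof}

The same identity covers patterns that use any number of arms. We have
not proved the other three cases of the conjecture.

\end{document}
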